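\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref,fullpage}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rplus}{\mathbin{\widehat{+}}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ques}[equation]{Question}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{fieldagain}{Theorem~\ref{thm:field}}

\newcommand{\maintext}{Let $k\geq3$ and $n\geq1$, and let $A$ be a $k$-AP-free set of $n$ elements of a torsion-free abelian group. Then
\[|A+A|\geq \frac18\,\omega_k(n)\,n\qquad\text{and}\qquad n\leq r_k\bigl(8|A+A|\bigr).\]}

\newcommand{\fieldtext}{Let $p$ be a prime, let $3\leq k\leq p$ and put $\gamma=\gamma(p,k)$. For every $d\geq1$, every $k$-AP-free set $A\subseteq\F_p^d$ satisfies $|A+A|\geq|A|^{1/\gamma}$. The exponent $1/\gamma$ cannot be increased, even at the cost of a constant factor independent of $d$.}

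\title{The Smallest Sumset of a Progression-Free Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $k\geq3$, write $r_k(n)$ for the size of a largest subset of $\{1,\dots,n\}$ with no $k$-term arithmetic progression. Ruzsa proved in 1992 that a set $A$ of $n$ integers with no such progression has $|A+A|/n=\Omega\bigl((n/r_k(n))^{1/4}\bigr)$, and he asked whether the exponent $1/4$ can be raised to $1$. We prove that it can: $|A+A|\geq n^2/(8r_k(n))$. This is tight up to an absolute constant for infinitely many $n$. Moreover, for all $k$ and $n$, the least possible size of $A+A$ is within an absolute constant factor of the least $N$ with $r_k(N)\geq n$. The proof rests on a modelling lemma which places half of $A$ in a cyclic group of order $4|A+A|$ without creating a new progression. We also obtain sharp bounds for restricted sumsets and for sumsets of cap sets. For the difference set $A-A$, we raise Ruzsa's exponent to $1/2$; whether it can be $1$ remains open.
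\end{abstract}

\section{Introduction}

By the theorems of Roth~\cite{roth} and Szemer\'edi~\cite{szemeredi}, a set with no $k$-term arithmetic progression occupies a vanishing proportion of the interval $[n]:=\{1,\dots,n\}$. Freiman~\cite{freiman} found a counterpart of Roth's Theorem which makes no reference to an interval: if a finite set $A$ of integers has no $3$-term progression, then its sumset $A+A:=\{x+y:x,y\in A\}$ satisfies $|A+A|/|A|\to\infty$ as $|A|\to\infty$. A dense subset of an interval has a small sumset, so a statement of this kind always implies a density theorem. Ruzsa~\cite{ruzsa92} showed that the implication can be reversed, for every $k$, with a polynomial loss. The modelling argument that he introduced for this purpose became the first step in his proof of Freiman's structure theorem~\cite{ruzsa94}.

Our main result removes the polynomial loss. We first fix some terminology. A \emph{$k$-AP} in an abelian group is a sequence $a,a+h,\dots,a+(k-1)h$, and it is \emph{trivial} if $h=0$. A set is \emph{$k$-AP-free} if every $k$-AP in it is trivial. We write $r_k(n)$ for the size of a largest $k$-AP-free subset of $[n]$ and, following Ruzsa, put
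\[\omega_k(n):=\frac{n}{r_k(n)}.\]
Thus Szemer\'edi's Theorem is the statement that $\omega_k(n)\to\infty$ for each fixed $k\geq3$.

\begin{thm}[Ruzsa~\cite{ruzsa92}]\label{thm:ruzsa}
There is an absolute constant $c>0$ such that, for $k\geq3$ and every $k$-AP-free set $A$ of $n$ integers, both $|A+A|$ and $|A-A|$ are at least $c\,\omega_k(n)^{1/4}n$.
\end{thm}

In the other direction, a largest $k$-AP-free subset $A$ of $[N]$ has $|A+A|<2\omega_k(N)|A|$. The distance between this example and Theorem~\ref{thm:ruzsa} is the subject of the following question.

\begin{ques}[Ruzsa~\cite{ruzsa92,ruzsa09}]\label{ques:ruzsa}
Does Theorem~\ref{thm:ruzsa} hold with the exponent $1$, or at least $1-\varepsilon$, in place of $1/4$?
\end{ques}

For $k=3$, Sanders~\cite{sanders} and Henriot~\cite{henriot} avoided part of the loss by running Fourier-analytic proofs of Roth's Theorem directly on a set with a small sumset. They obtained $|A+A|\geq n(\log n)^{1/3-o(1)}$ and $|A+A|\geq n(\log n)^{1-o(1)}$, respectively, and their arguments apply in general abelian groups. Results of this type depend on a particular proof of Roth's Theorem and do not compare $|A+A|$ with $r_k(n)$ itself. As far as we know, the exponent in Theorem~\ref{thm:ruzsa} has not previously been improved. We answer Question~\ref{ques:ruzsa} for sumsets, in its stronger form and for every $k$.

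\begin{thm}\label{thm:main}
\maintext
\end{thm}

Both inequalities are sharp apart from their constants. To make this precise, let $s_k(n)$ be the minimum of $|A+A|$ over all $k$-AP-free sets $A$ of $n$ integers, and let
\[L_k(n):=\min\{N:r_k(N)\geq n\}\]
be the length of the shortest interval which contains such a set.

\begin{thm}\label{thm:sharp}
For each fixed $k\geq3$, the following hold.
\begin{enumerate}[(a)]
\item For every $n\geq1$, we have $\frac18L_k(n)\leq s_k(n)\leq 2L_k(n)$.
\item As $n\to\infty$, we have $s_k(n)=\omega_k(n)^{1+o(1)}n$.
\item For infinitely many $n$, we have $\frac18\omega_k(n)n\leq s_k(n)\leq 34\,\omega_k(n)n$.
\end{enumerate}
\end{thm}

By part (a), minimizing the sumset of a progression-free set and minimizing its diameter are the same problem, up to a constant factor which does not even depend on $k$. Theorem~\ref{thm:main} also gives a bound for the sum of $A$ with any other set.

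\begin{cor}\label{cor:twosets}
Let $k\geq3$, let $A$ be a $k$-AP-free set of $n\geq1$ integers and let $B$ be a finite set of integers. Then
\[|A+B|\geq\left(\frac{\omega_k(n)\,n\,|B|}{8}\right)^{1/2}.\]
In particular, $|A-A|\geq 8^{-1/2}\,\omega_k(n)^{1/2}n$.
\end{cor}

When $B$ is allowed to be arbitrary, this is again tight up to a constant for infinitely many $n$. For $B=-A$, it doubles the exponent in Theorem~\ref{thm:ruzsa}, but it does not settle Question~\ref{ques:ruzsa} for difference sets. We do not know the correct exponent in that case.

A second application concerns the restricted sumset $A\rplus B:=\{a+b:a\in A,\ b\in B,\ a\neq b\}$. Schoen~\cite{schoen} and, independently, Hegyv\'ari, Hennecart, and Plagne~\cite{hhp} used Theorem~\ref{thm:ruzsa} to show that $A\rplus B$ contains all but a vanishing proportion of $A+B$, at a rate which was improved in~\cite{sanders}. With Theorem~\ref{thm:main}, their argument gives the order of magnitude of the largest possible deficit.

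\begin{cor}\label{cor:restricted}
For $m\geq1$, the maximum of $|A+B|-|A\rplus B|$ over all finite sets $A,B\subseteq\Z$ with $|A+B|\leq m$ lies between $\frac12r_3(m)$ and $8r_3(m)$.
\end{cor}

The method also applies in vector spaces, where the improvement is by a power of $|A|$ in the case of cap sets. For a prime $p$ and $3\leq k\leq p$, let $r_k(\F_p^t)$ be the size of a largest $k$-AP-free subset of $\F_p^t$, and define
\[\gamma(p,k):=\sup_{t\geq1}\frac{\log r_k(\F_p^t)}{\log (p^t)}.\]

\begin{thm}\label{thm:field}
\fieldtext
\end{thm}

The usual modelling argument gives only the exponent $1+(1/\gamma-1)/4$. Ellenberg and Gijswijt~\cite{eg} proved that $3^{\gamma(3,3)}\leq2.756$, so Theorem~\ref{thm:field} shows that every cap set $A\subseteq\F_3^d$ has $|A+A|\geq|A|^{1.083}$.

The proof of Theorem~\ref{thm:main} is short. Ruzsa's argument uses a random dilation to map a large part of $A$ into a cyclic group without creating any new additive relation. This requires a group of order about $|A+A-A-A|$, and bounding that quantity in terms of $|A+A|$ is the source of the fourth power. We use a random map into a group of order only $4|A+A|$. Such a map may create many new $3$-APs, and we charge each of them to its middle term. For a fixed middle term $y$, the expression $x+z-2y$ takes just $|A+A|$ values, so $y$ escapes being charged with probability at least $1/2$. We then discard the charged elements. Following a random map by a deletion step is a familiar device in constructions; see Coppersmith and Winograd~\cite{cw}, Green and Wolf~\cite{gw}, and Kleinberg, Sawin, and Speyer~\cite{kss}.

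Theorem~\ref{thm:sharp}(c) needs a separate argument, because $\omega_k$ is not known to grow regularly. We look for scales at which it grows slowly, and Behrend's construction guarantees infinitely many of them. This technique was used by Balogh, Liu, and Sharifzadeh~\cite{bls} to count $k$-AP-free sets, and Behague, Hyde, Morrison, Noel, and Wright~\cite[Lemma~3.1]{bhmnw} formulated it for general functions.

The growth rate of $\omega_k(n)$ is itself unknown. Behrend~\cite{behrend} proved that
\begin{equation}\label{eq:behrend}
\omega_k(n)\leq\omega_3(n)\leq\exp\left(\left(\sqrt{8\log 2}+o(1)\right)\sqrt{\log n}\right).
\end{equation}
The constant has recently been lowered~\cite{ehps,er}, and Rankin~\cite{rankin} obtained a smaller power of $\log n$ for $k\geq5$. From below, Raghavan~\cite{raghavan}, refining the work of Kelley and Meka~\cite{km}, showed that $\omega_3(n)\geq\exp((\log n)^{1/6-o(1)})$, and a recent preprint~\cite{openai} gives a bound of the same shape, with an exponent depending on $k$, for every $k$. When these estimates are substituted, Theorems~\ref{thm:ruzsa} and~\ref{thm:main} produce the same power of $\log n$ in the exponent. What Theorem~\ref{thm:main} adds is that only a constant factor is lost in the substitution, whatever the true size of $r_k(n)$ turns out to be.

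Section~\ref{sect:model} contains the modelling lemmas. In Section~\ref{sect:upper}, we bound $L_k(n)$ from above, first for all $n$ and then more precisely for infinitely many $n$. These ingredients are combined in Section~\ref{sect:main} to prove Theorems~\ref{thm:main} and~\ref{thm:sharp} and the two corollaries. Theorem~\ref{thm:field} is proved in Appendix~\ref{app:field}. We write $\Z_N$ for $\Z/N\Z$, and logarithms are to base $e$.

\section{Modelling lemmas}\label{sect:model}

The aim of this section is to convert a $k$-AP-free set with a small sumset into a dense periodic set of integers which is $k$-AP-free on every short interval. The first lemma makes no assumption about progressions in $A$. The map that it provides is allowed to destroy additive relations, since we only need it not to create $3$-APs.

\begin{lem}\label{lem:model}
Let $A$ be a finite non-empty subset of a torsion-free abelian group and let $N\geq4|A+A|$ be an integer. There are a map $f:A\to\Z_N$ and a set $A'\subseteq A$ with $|A'|\geq|A|/2$ such that, for all $x,z\in A$ and $y\in A'$,
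\begin{equation}\label{eq:reflect}
f(x)+f(z)=2f(y)\quad\Longrightarrow\quad x+z=2y.
\end{equation}
\end{lem}

\begin{proof}
The group generated by $A$ is finitely generated and torsion-free, so we may suppose that $A\subseteq\Z^d$ for some $d\geq1$. Let $\T:=\R/N\Z$ be the circle of length $N$, which contains $\Z_N$ as a subgroup. Choose $\theta\in\T^d$ and $\xi\in\T$ independently and uniformly at random, and define
\[\psi(x):=\theta\cdot x+\xi\in\T\]
for $x\in A$. There is a unique pair $f(x)\in\Z_N$ and $u(x)\in[0,1)$ such that $\psi(x)=f(x)+u(x)$ in $\T$. This defines the map $f$.

For $y\in A$, let $I_y$ be the image in $\T$ of the real interval $[-2u(y),\,2-2u(y))$. As $N\geq4$, this is an arc of length $2$. Call $y$ \emph{bad} if
\[\theta\cdot(s-2y)\in I_y\qquad\text{for some }s\in(A+A)\setminus\{2y\},\]
and let $A'$ consist of the elements of $A$ which are not bad.

We first check \eqref{eq:reflect}. Suppose that $x,z\in A$ and $y\in A'$ satisfy $f(x)+f(z)=2f(y)$. Then, in $\T$,
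\[\theta\cdot(x+z-2y)=\psi(x)+\psi(z)-2\psi(y)=u(x)+u(z)-2u(y).\]
The right side belongs to $I_y$, because $0\leq u(x)+u(z)<2$. Since $x+z\in A+A$ and $y$ is not bad, it follows that $x+z=2y$.

It remains to bound the size of $A'$. Fix $y\in A$. Conditioned on any value of $\theta$, the point $\psi(y)$ is uniform on $\T$, owing to the shift $\xi$. Hence $\psi(y)$ is independent of $\theta$, and so is the arc $I_y$, which is determined by $\psi(y)$. For each non-zero $v\in\Z^d$, the point $\theta\cdot v$ is uniform on $\T$. Therefore
\[\mathbb{P}\bigl[\theta\cdot(s-2y)\in I_y\bigr]=\frac2N\]
for every $s\in(A+A)\setminus\{2y\}$. By the union bound, $y$ is bad with probability at most $2|A+A|/N\leq1/2$. Thus $\mathbb{E}[|A'|]\geq|A|/2$, and some choice of $\theta$ and $\xi$ gives $|A'|\geq|A|/2$.
\end{proof}

A sequence is an arithmetic progression exactly when every three consecutive terms form one. Consequently, \eqref{eq:reflect} controls progressions of all lengths at once. We record this for arbitrary groups so that it can be used again in Appendix~\ref{app:field}.

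\begin{lem}\label{lem:image}
Let $G$ and $H$ be abelian groups, let $k\geq3$ and let $A'\subseteq G$ be $k$-AP-free. If $f:A'\to H$ satisfies \eqref{eq:reflect} for all $x,y,z\in A'$, then $f$ is injective and $f(A')$ is $k$-AP-free.
\end{lem}

\begin{proof}
If $f(x)=f(y)$, then \eqref{eq:reflect} with $z=y$ gives $x+y=2y$, and so $x=y$. Now let $b_1,\dots,b_k$ be a $k$-AP in $f(A')$, and write $b_i=f(a_i)$ with $a_i\in A'$. For $2\leq i\leq k-1$ we have $b_{i-1}+b_{i+1}=2b_i$, and hence $a_{i-1}+a_{i+1}=2a_i$. Thus $a_1,\dots,a_k$ is a $k$-AP in $A'$. It must be trivial, which gives $b_1=\dots=b_k$.
\end{proof}

We now lift the model from $\Z_N$ to the integers.

\begin{lem}\label{lem:periodic}
Let $k\geq3$, let $A$ be a finite non-empty $k$-AP-free subset of a torsion-free abelian group and let $N=4|A+A|$. There is a set $P\subseteq\Z$, which is a union of at least $|A|/2$ residue classes modulo $N$, such that $P\cap I$ is $k$-AP-free for every set $I$ of at most $2N$ consecutive integers.
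\end{lem}

\begin{proof}
Take $f$ and $A'$ from Lemma~\ref{lem:model}, and let $P$ be the set of integers whose residue modulo $N$ lies in $f(A')$. By Lemma~\ref{lem:image}, the set $f(A')$ is $k$-AP-free and has $|A'|\geq|A|/2$ elements. Every $k$-AP in $P$ therefore becomes trivial modulo $N$; that is, its common difference is a multiple of $N$. If this difference is non-zero, then the first and third terms are at distance at least $2N$, and so they cannot both lie in $I$.
\end{proof}

\section{Short intervals for infinitely many sizes}\label{sect:upper}

We turn to upper bounds on $L_k(n)$, for a fixed $k\geq3$. Since $r_k(N+1)\leq r_k(N)+1$, we have $r_k(L_k(n))=n$, which can be written as
\begin{equation}\label{eq:inverse}
L_k(n)=\omega_k(L_k(n))\cdot n.
\end{equation}
Our task is thus to compare the values of $\omega_k$ at $n$ and at $L_k(n)$. A standard product construction does this, with a small loss, for every $n$.

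\begin{lem}\label{lem:alln}
As $n\to\infty$, we have $L_k(n)\leq\omega_k(n)^{1+o(1)}n$.
\end{lem}

\begin{proof}
Let $S\subseteq[n]$ and $T\subseteq[M]$ be $k$-AP-free, and consider
\[U:=\{x+2n(y-1):x\in S,\ y\in T\}\subseteq[2nM].\]
This set has $|S||T|$ elements. Suppose that three of its elements $u_i=x_i+2n(y_i-1)$ satisfy $u_1+u_3=2u_2$. Then $x_1+x_3-2x_2$ is a multiple of $2n$ of absolute value less than $2n$. Hence $x_1+x_3=2x_2$, and therefore also $y_1+y_3=2y_2$. It follows that a $k$-AP in $U$ gives a $k$-AP in $S$ and a $k$-AP in $T$. Both are trivial, so $U$ is $k$-AP-free. This proves that $r_k(2nM)\geq r_k(n)r_k(M)$.

Taking $M=L_k(\lceil\omega_k(n)\rceil)$ makes the right side at least $n$, and so
\[L_k(n)\leq2n\cdot L_k(\lceil\omega_k(n)\rceil).\]
By \eqref{eq:behrend}, we have $L_k(t)=t^{1+o(1)}$ as $t\to\infty$. Since $\omega_k(n)\to\infty$ by Szemer\'edi's Theorem, the lemma follows.
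\end{proof}

To reduce the loss to a constant factor, we follow the sequence obtained by applying $L_k$ repeatedly. The next lemma is a variant of~\cite[Lemma~3.1]{bhmnw} which is adapted to this sequence.

\begin{lem}\label{lem:sequence}
Let $\beta>0$ and $C>\exp(\beta^2/2)$. Let $n_0<n_1<\cdots$ be positive integers and put $q_i:=n_i/n_{i-1}$ for $i\geq1$. If $q_i\leq\exp(\beta\sqrt{\log n_i})$ for all sufficiently large $i$, then $q_{i+1}\leq Cq_i$ for infinitely many $i$.
\end{lem}

\begin{proof}
Put $c:=\log C$ and $t_i:=\log q_i>0$. If the conclusion fails, then there is some $i_0\geq1$ such that $t_{i+1}-t_i>c$ for all $i\geq i_0$. For these $i$, we have
\[t_{i+1}^2-t_i^2>c\,(t_{i+1}+t_i).\]
For $j>i_0$, summing over $i_0\leq i<j$ gives
\[t_j^2\geq 2c\sum_{i=i_0+1}^{j}t_i-ct_j=2c\log(n_j/n_{i_0})-ct_j.\]
When $j$ is large, $t_j\leq\beta\sqrt{\log n_j}$, and hence
\[\beta^2\log n_j+c\beta\sqrt{\log n_j}\geq2c\log n_j-2c\log n_{i_0}.\]
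Dividing by $\log n_j$ and letting $j\to\infty$ yields $\beta^2\geq2c$, contrary to the choice of $C$.
\end{proof}

\begin{lem}\label{lem:infinite}
There are infinitely many $n$ for which $L_k(n)\leq17\,\omega_k(n)n$.
\end{lem}

\begin{proof}
Define $n_0:=k$ and $n_{i+1}:=L_k(n_i)$ for $i\geq0$. For $n\geq k$ we have $r_k(n)<n$, and so $L_k(n)>n$. The sequence is therefore strictly increasing. By \eqref{eq:inverse}, its ratios are
\[q_i=\frac{n_i}{n_{i-1}}=\omega_k(n_i)\qquad\text{for }i\geq1.\]
As $8\log2=2\log16$, we may choose $\beta>0$ with $8\log2<\beta^2<2\log17$. By \eqref{eq:behrend}, the hypotheses of Lemma~\ref{lem:sequence} hold with this $\beta$ and $C=17$. Thus, for infinitely many $i$,
\[L_k(n_i)=q_{i+1}n_i\leq17q_in_i=17\,\omega_k(n_i)n_i.\qedhere\]
\end{proof}

\section{Main result}\label{sect:main}

We now have everything needed for the results on sets of integers. We start with the main theorem, whose statement we repeat.

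\begin{mainagain}
\maintext
\end{mainagain}

\begin{proof}
Let $N=4|A+A|$ and let $P$ be the set given by Lemma~\ref{lem:periodic}. The interval $[2N]$ contains two integers from each residue class modulo $N$. So $P\cap[2N]$ is a $k$-AP-free set with at least $n$ elements, and
\[n\leq r_k(2N)=r_k\bigl(8|A+A|\bigr).\]

For the other inequality, note that $n\leq|A+A|\leq2N$. Hence, for every integer $j$, the set $P\cap(j+[n])$ is $k$-AP-free and has at most $r_k(n)$ elements. On the other hand, for each fixed $i\in[n]$, the integer $j+i$ runs through all residues modulo $N$ as $j$ runs through $[N]$. Therefore
\[N\cdot r_k(n)\geq\sum_{j=1}^{N}\bigl|P\cap(j+[n])\bigr|\geq n\cdot\frac n2.\]
Substituting $N=4|A+A|$ gives $|A+A|\geq n^2/(8r_k(n))=\omega_k(n)n/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Applying Theorem~\ref{thm:main} to a set which attains $s_k(n)$, we obtain
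\[s_k(n)\geq\tfrac18\omega_k(n)n\qquad\text{and}\qquad L_k(n)\leq8s_k(n).\]
These give the lower bounds in all three parts; for (b), we also use $\omega_k(n)\to\infty$ to absorb the constant. A $k$-AP-free subset of $[L_k(n)]$ with $n$ elements has its sumset inside $[2L_k(n)]$, so $s_k(n)\leq2L_k(n)$. This completes (a). Combining it with Lemmas~\ref{lem:alln} and~\ref{lem:infinite} gives the upper bounds in (b) and (c), respectively.
\end{proof}

To pass from $A+A$ to $A+B$, we use the following standard inequality of Pl\"unnecke type.

\begin{prop}[Ruzsa~\cite{ruzsa89}; see also~\cite{petridis}]\label{prop:triangle}
If $B$, $X$ and $Y$ are finite subsets of an abelian group, then $|B|\,|X+Y|\leq|B+X|\,|B+Y|$.
\end{prop}

\begin{proof}[Proof of Corollary~\ref{cor:twosets}]
By Proposition~\ref{prop:triangle} with $X=Y=A$ and by Theorem~\ref{thm:main},
\[|A+B|^2\geq|B|\,|A+A|\geq\tfrac18\,\omega_k(n)\,n\,|B|.\]
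The bound for $A-A$ is the case $B=-A$.
\end{proof}

For the tightness claimed after Corollary~\ref{cor:twosets}, take $n$ as in Lemma~\ref{lem:infinite}, let $B=[L_k(n)]$ and let $A$ be a $k$-AP-free subset of $B$ with $n$ elements. Then
\[|A+B|\leq2|B|\leq2\bigl(17\,\omega_k(n)\,n\,|B|\bigr)^{1/2}.\]

Finally, we treat restricted sumsets. The reduction to a $3$-AP-free set is the one from~\cite{schoen,hhp}.

\begin{proof}[Proof of Corollary~\ref{cor:restricted}]
We use the inequality $r_3(jN)\leq j\,r_3(N)$, which follows by cutting $[jN]$ into $j$ intervals of length $N$. Suppose that $|A+B|\leq m$, and define
\[S:=\{a\in A\cap B:2a\notin A\rplus B\}.\]
The elements of $(A+B)\setminus(A\rplus B)$ are precisely the integers $2a$ with $a\in S$, so $|A+B|-|A\rplus B|=|S|$. If $x,y,z$ were a non-trivial $3$-AP in $S$, then $2y=x+z$ would belong to $A\rplus B$. Hence $S$ is $3$-AP-free. Also, $S+S\subseteq A+B$. If $S$ is non-empty, then Theorem~\ref{thm:main} gives
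\[|S|\leq r_3\bigl(8|S+S|\bigr)\leq r_3(8m)\leq8r_3(m).\]

For the lower bound, let $A=B$ be a largest $3$-AP-free subset of $[\lceil m/2\rceil]$. Then $|A+B|\leq2\lceil m/2\rceil-1\leq m$, and the set $S$ defined above is the whole of $A$. Its size is $r_3(\lceil m/2\rceil)\geq r_3(m)/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bls}
J.~Balogh, H.~Liu, and M.~Sharifzadeh, \emph{The number of subsets of integers with no $k$-term arithmetic progression}, Int. Math. Res. Not. IMRN (2017), no.~20, 6168--6186.

\bibitem{bhmnw}
N.~Behague, J.~Hyde, N.~Morrison, J.~A. Noel, and A.~Wright, \emph{An approximate counting version of the multidimensional Szemer\'edi theorem}, arXiv preprint, 2023.

\bibitem{behrend}
F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{cw}
D.~Coppersmith and S.~Winograd, \emph{Matrix multiplication via arithmetic progressions}, J. Symbolic Comput. \textbf{9} (1990), 251--280.

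\bibitem{eg}
J.~S. Ellenberg and D.~Gijswijt, \emph{On large subsets of $\F_q^n$ with no three-term arithmetic progression}, Ann. of Math. (2) \textbf{185} (2017), 339--343.

\bibitem{ehps}
C.~Elsholtz, Z.~Hunter, L.~Proske, and L.~Sauermann, \emph{Improving Behrend's construction: Sets without arithmetic progressions in integers and over finite fields}, arXiv:2406.12290, 2024.

\bibitem{er}
C.~Elsholtz and A.~Roth, \emph{A tower of reducible sets and new lower bounds for three-term progression-free sets in $\F_p^n$ and in the integers}, arXiv:2611.40206, 2026.

\bibitem{freiman}
G.~A. Freiman, \emph{Foundations of a structural theory of set addition}, Translations of Mathematical Monographs, vol.~37, Amer. Math. Soc., Providence, RI, 1973.

\bibitem{gw}
B.~Green and J.~Wolf, \emph{A note on Elkin's improvement of Behrend's construction}, Additive number theory, Springer, New York, 2010, pp.~141--144.

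\bibitem{hhp}
N.~Hegyv\'ari, F.~Hennecart, and A.~Plagne, \emph{A proof of two Erd\H{o}s' conjectures on restricted addition and further results}, J. Reine Angew. Math. \textbf{560} (2003), 199--220.

\bibitem{henriot}
K.~Henriot, \emph{Arithmetic progressions in sets of small doubling}, Mathematika \textbf{62} (2016), 587--613.

\bibitem{km}
Z.~Kelley and R.~Meka, \emph{Strong bounds for $3$-progressions}, 64th IEEE Symposium on Foundations of Computer Science (FOCS), 2023, pp.~933--973.

\bibitem{kss}
R.~Kleinberg, W.~Sawin, and D.~E. Speyer, \emph{The growth rate of tri-colored sum-free sets}, Discrete Anal. (2018), Paper No.~12.

\bibitem{openai}
OpenAI, \emph{Quasipolynomial bounds for arithmetic progressions}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{petridis}
G.~Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica \textbf{32} (2012), 721--733.

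\bibitem{raghavan}
R.~Raghavan, \emph{Improved bounds for $3$-progressions}, arXiv:2603.27045, 2026.

\bibitem{rankin}
R.~A. Rankin, \emph{Sets of integers containing not more than a given number of terms in arithmetical progression}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{65} (1960/61), 332--344.

\bibitem{roth}
K.~F. Roth, \emph{On certain sets of integers}, J. London Math. Soc. \textbf{28} (1953), 104--109.

\bibitem{ruzsa89}
I.~Z. Ruzsa, \emph{An application of graph theory to additive number theory}, Scientia Ser. A \textbf{3} (1989), 97--109.

\bibitem{ruzsa92}
I.~Z. Ruzsa, \emph{Arithmetical progressions and the number of sums}, Period. Math. Hungar. \textbf{25} (1992), 105--111.

\bibitem{ruzsa94}
I.~Z. Ruzsa, \emph{Generalized arithmetical progressions and sumsets}, Acta Math. Hungar. \textbf{65} (1994), 379--388.

\bibitem{ruzsa09}
I.~Z. Ruzsa, \emph{Sumsets and structure}, Combinatorial number theory and additive group theory, Birkh\"auser, Basel, 2009, pp.~87--210.

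\bibitem{sanders}
T.~Sanders, \emph{Three-term arithmetic progressions and sumsets}, Proc. Edinb. Math. Soc. (2) \textbf{52} (2009), 211--233.

\bibitem{schoen}
T.~Schoen, \emph{The cardinality of restricted sumsets}, J. Number Theory \textbf{96} (2002), 48--54.

\bibitem{szemeredi}
E.~Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

\end{thebibliography}

\appendix

\section{Progression-free sets in vector spaces}\label{app:field}

Over $\F_p$, a random linear map takes the place of the random dilation, and no rounding is needed. The constants can then be removed by passing to Cartesian powers. Note that a Cartesian product of $k$-AP-free sets is $k$-AP-free, since a $k$-AP in the product projects to a $k$-AP in each factor.

\begin{fieldagain}
\fieldtext
\end{fieldagain}

\begin{proof}
The set $\{0,1\}\subseteq\F_p$ is $k$-AP-free, so $0<\gamma\leq1$. We may suppose that $A$ is non-empty. Put $m=|A+A|$ and let $t\geq1$ be the least integer with $p^t\geq2m$, so that $p^t<2pm$. Choose a linear map $f:\F_p^d\to\F_p^t$ uniformly at random. Call $y\in A$ \emph{bad} if $f(s-2y)=0$ for some $s\in(A+A)\setminus\{2y\}$. Each non-zero vector is sent to zero with probability $p^{-t}$, so $y$ is bad with probability at most $mp^{-t}\leq1/2$.

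Fix $f$ for which the set $A'$ of elements that are not bad has size at least $|A|/2$. By linearity, \eqref{eq:reflect} holds for all $x,y,z\in A'$. Lemma~\ref{lem:image} and the definition of $\gamma$ now give
\[|A|\leq2|f(A')|\leq2r_k(\F_p^t)\leq2p^{t\gamma}\leq2\bigl(2p|A+A|\bigr)^{\gamma}.\]
This inequality holds for every $k$-AP-free set in every dimension. We apply it to the Cartesian power $A^j\subseteq\F_p^{dj}$, whose sumset is $(A+A)^j$, and obtain
\[|A|^j\leq2(2p)^\gamma|A+A|^{j\gamma}.\]
Taking $j$th roots and letting $j\to\infty$ proves that $|A|\leq|A+A|^\gamma$.

For the last assertion, suppose that $c,\lambda>0$ are such that $|A+A|\geq c|A|^\lambda$ for every $k$-AP-free set in every dimension. Applying this to the $j$th power of a largest $k$-AP-free subset of $\F_p^t$ gives $p^{tj}\geq c\,r_k(\F_p^t)^{\lambda j}$. Letting $j\to\infty$, we find that $r_k(\F_p^t)\leq p^{t/\lambda}$ for every $t\geq1$. Hence $\gamma\leq1/\lambda$, that is, $\lambda\leq1/\gamma$.
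\end{proof}

\end{document}
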